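# Guest's normal form for quantum D-modules by division with remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guest showed that the flat connection of a quantum D-module can be gauged to the Dubrovin form $d+h^{-1}\hat\omega$, and derived from this a quantum product and the mirror transformation. We prove his theorem by long division of polynomials in $h$. The quotients form the gauge transformation, and the remainders give the new connection. No fundamental solution or Birkhoff factorization is used.

## 1. Introduction

Write $\mathrm{Mat}$ for the algebra of complex square matrices of a fixed size, with an operator norm $|\cdot|$. The central result of [G] is the following.

**Theorem 1** ([G, Proposition 3.2]). *Let $d+\Omega$ be a flat connection on an open subset of $\mathbb C^r$. Suppose that $h\Omega$ is a polynomial in $h$ whose coefficients are holomorphic $\mathrm{Mat}$-valued 1-forms, and let $\omega$ be its constant term. Then every point has a neighbourhood $U$ and an invertible holomorphic matrix $P$ on $U\times\{|h|<2\}$ such that*
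$$P^{-1}\Omega P+P^{-1}dP=h^{-1}\hat\omega,\qquad \hat\omega=Q\omega Q^{-1},\qquad Q=P^{-1}|_{h=0}.$$
*Moreover $d\hat\omega=\hat\omega\wedge\hat\omega=0$.*

Here $P^{-1}$ and $Q$ take the place of Guest's $L_+$ and $Q_0$. He applies the result to construct quantum products for flag manifolds and Fano toric manifolds [G, Theorems 4.3, 4.4], and to obtain the mirror transformation [G, Theorem 5.3]. We prove Theorem 1 in Section 2 and all three applications in Sections 3–5.

### Previous proofs

I know of two methods.

*Factorization.* Guest integrates the connection to a map $L$ into a loop group and takes its Birkhoff factorization $L=L_-L_+$, holomorphically in the parameters; compare Coates–Givental [CG]. The algorithm of Amarzaya–Guest [AG] then solves a nonlinear differential system, whose consistency it deduces from the factorization. Iritani [I1], [I2, Theorem 4.6] extended the method to formal series at the singular point $q=0$. Convergence is studied in [I3] and [CI, Appendix A].

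*Direct integration.* Hinault, Yu, Zhang and Zhang [HYZZ, §4] solve the nonlinear gauge equations one variable at a time, in the formal and non-archimedean settings. At each stage they use flatness to show that the earlier equations persist. In logarithmic directions they use a nilpotency condition on the residues.

### What is new

The operator $nh+\operatorname{ad}N$ occurs in the Frobenius method for constructing $L$. There it is inverted, which creates negative powers of $h$ that the factorization must then separate off. We instead **divide by this operator, with remainder**. The proof has three steps.

1. Division normalizes the connection along the Euler vector field.
2. A comparison of degrees in $h$ shows that all other directions are then normalized too.
3. One quadratic inequality gives convergence.

Compared with the first method, this removes both the integration and the factorization. Compared with the second, it removes the induction on variables and the nilpotency condition, and it gives complex analytic convergence. One recursion treats ordinary points and $q=0$, and in the Fano case it is a finite algorithm.

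To my knowledge this proof is new. Working along the Euler field is the classical radial gauge idea, and the third step is a majorant argument in the style of Cauchy.

## 2. The proof

Let $x=(x_1,\dots,x_r)$, $\delta_i=x_i\,\partial/\partial x_i$ and $\rho=\sum_i\delta_i$. For $F\in\mathrm{Mat}[h][[x]]$, let $F^{(n)}$ be its part of total degree $n$ in $x$. Thus $\rho F^{(n)}=nF^{(n)}$. We prove a logarithmic statement that contains Theorem 1.

**Theorem 2.** *Let $A_1,\dots,A_r\in\mathrm{Mat}[h][[x]]$. Suppose that the operators $\nabla_i=h\delta_i+A_i$ commute, and that the matrices $N_i=A_i|_{x=0}$ are independent of $h$.*

*(a) There is a unique $P\in\mathrm{Mat}[h][[x]]$ with $P|_{x=0}=I$ such that*
$$P^{-1}\nabla_iP=h\delta_i+B_i$$
*with every $B_i$ independent of $h$. Moreover $B_i=N_i+\delta_i\Phi$ for some $\Phi\in\mathrm{Mat}[[x]]$ with $\Phi(0)=0$.*

*(b) Suppose that the $A_i$ are polynomials in $h$ with coefficients holomorphic near $0$. Then there is a neighbourhood $U$ of $0$ such that $\Phi$ is holomorphic on $U$ and $P$ is holomorphic and invertible on $U\times\{|h|<2\}$.*

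The hypothesis on the $N_i$ is necessary, since the conclusion at $x=0$ gives $N_i=B_i(0)$.

*Proof.* Put $A=\sum_iA_i$ and $N=\sum_iN_i$. For $n\ge1$ and $Y\in\mathrm{Mat}[h]$ define
$$\Lambda_n(Y)=nhY+[N,Y].$$
For $Y\neq0$, this raises the degree in $h$ by exactly one and multiplies the leading coefficient by $n$. Hence every $F\in\mathrm{Mat}[h]$ can be written uniquely as
$$F=\Lambda_n(Y)-Z,\qquad Y\in\mathrm{Mat}[h],\quad Z\in\mathrm{Mat}.\tag{1}$$
Indeed, if $F$ has leading term $h^mC$ with $m\geq1$, subtract $\Lambda_n(h^{m-1}C/n)$ and repeat. Uniqueness holds because $\Lambda_n(Y)$ is constant only when $Y=0$. We apply (1) coefficientwise to polynomials in $x$.

**Step 1: the Euler direction.** We seek $P$ with $P^{(0)}=I$, and $B$ independent of $h$, such that
$$h\rho P+AP=PB.\tag{2}$$
In degree zero this says $B^{(0)}=N$. In degree $n\geq1$ it says
$$\Lambda_n(P^{(n)})-B^{(n)}=-A^{(n)}+\sum_{k=1}^{n-1}\bigl(P^{(k)}B^{(n-k)}-A^{(n-k)}P^{(k)}\bigr).\tag{3}$$
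The right side involves only $A$ and earlier terms. By (1), there is exactly one solution $(P,B)$. Any $P$ as in (a) solves (2) with $B=\sum_i B_i$, so this also proves uniqueness in (a).

**Step 2: the other directions.** Define $B_i\in\mathrm{Mat}[h][[x]]$ by $P^{-1}\nabla_iP=h\delta_i+B_i$. Then $B_i^{(0)}=N_i$. These operators commute with their sum, which is $h\rho+B$ by (2). Therefore
$$h\rho B_i-h\delta_iB+[B,B_i]=0.$$
In degree $n\ge1$ this reads
$$\Lambda_n(B_i^{(n)})=h\,\delta_iB^{(n)}-\sum_{k=0}^{n-1}[B^{(n-k)},B_i^{(k)}].$$
Suppose that $B_i^{(k)}$ is independent of $h$ for all $k<n$. Then the right side has degree at most one in $h$. Since $\Lambda_n$ raises degrees by one, $B_i^{(n)}$ is independent of $h$ too.

The coefficient of $h$ now gives $nB_i^{(n)}=\delta_iB^{(n)}$. This proves (a), with
$$\Phi=\sum_{n\ge1}B^{(n)}/n.$$

**Step 3: convergence.** Put $R=2|N|+2$ and use the submultiplicative norm
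$$\Bigl\|\sum F_{\alpha,k}\,x^\alpha h^k\Bigr\|=\sum|F_{\alpha,k}|\,\varepsilon^{|\alpha|}R^k.$$
Choose $\varepsilon>0$ so small that $\|A-N\|\le\frac18$. In (1), the terms $nhY$ and $Z$ involve different powers of $h$. Hence
$$\|\Lambda_n(Y)-Z\|\ \ge\ (nR-2|N|)\|Y\|+\|Z\|\ \ge\ \|Y\|+\|Z\|.\tag{4}$$
Let $\sigma_m=\sum_{n=1}^m(\|P^{(n)}\|+\|B^{(n)}\|)$. Applying (4) to (3) and summing over $n\le m$ gives
$$\sigma_m\le\tfrac18+\sigma_{m-1}\bigl(\sigma_{m-1}+\tfrac18\bigr),\qquad\sigma_0=0.$$
By induction $\sigma_m\le\frac14$ for all $m$. So $P$ and $\Phi$ converge for $|x_i|<\varepsilon$ and $|h|<R$. There $|P-I|\le\frac14$, so $P$ is invertible. ∎

**Proof of Theorem 1.** Take coordinates $x$ centred at the given point, and write $\Omega=\sum\Omega_i\,dx_i$. By flatness the operators $\partial/\partial x_i+\Omega_i$ commute. The $i$-th one also commutes with $x_j$ for $j\ne i$. So the operators
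$$\nabla_i=hx_i(\partial/\partial x_i+\Omega_i)$$
commute, and Theorem 2 applies with $N_i=0$. Dividing its conclusion by $hx_i$ gives
$$P^{-1}\Omega P+P^{-1}dP=h^{-1}d\Phi.$$
Put $\hat\omega=d\Phi$. The coefficient of $h^{-1}$ gives $\hat\omega=Q\omega Q^{-1}$. This form is closed, so flatness gives $\hat\omega\wedge\hat\omega=0$. ∎

**Remark.** Guest works on the unit disc in $h$. In fact $P$ is holomorphic and invertible on $U\times\mathbb C$, where $U=\{|x_i|<\varepsilon\}$. To see this, keep $\varepsilon$ and enlarge $R$. The number $C=\|A-N\|+\|B-N\|$ stays finite, and (3) and (4) give
$$(nR-2|N|)\|P^{(n)}\|\le C\max_{k<n}\|P^{(k)}\|.$$
Thus the $\|P^{(n)}\|$ are bounded, and $P$ converges on $U\times\{|h|<R\}$. Also (2) gives $h\rho(\det P)=\operatorname{tr}(B-A)\det P$. For $h\ne0$ this is a nonsingular linear equation along each ray from $0$, because $B-A$ vanishes at $0$. So $\det P$ has no zeros.

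## 3. Homogeneity and polynomiality

Give $h$ weight $1$, give $x_i$ weight $w_i$, and give the $j$-th basis vector weight $\mu_j$. Our weights are half of Guest's degrees. Say that a matrix has *weight $\kappa$* if each $(j,l)$ entry is homogeneous of weight $\kappa+\mu_l-\mu_j$. Weights add under multiplication.

**Corollary 3.** *In Theorem 2, suppose that each $A_i$ has weight $1$. Then $P^{\pm1}$ have weight $0$, and $\Phi$ and the $B_i$ have weight $1$.*

*If all $w_i\ge w>0$, these matrices are polynomial in $x$ and $h$. The coefficient of $h^k$ in the $(j,l)$ entry of $P^{\pm1}-I$ then vanishes unless $\mu_l-\mu_j\ge k+w$.*

*Proof.* If $F$ has weight $1$, the long division (1) produces $Y$ of weight $0$ and $Z$ of weight $1$. The first claim follows by induction from (3), together with $P^{-1}=\sum_m(I-P)^m$.

When all weights $w_i$ are positive, only finitely many monomials have a given weight. Finally, every monomial $x^\alpha h^k$ in $P^{\pm1}-I$ has $\alpha\ne0$, so its weight is at least $k+w$. ∎

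This gives the homogeneity of [G, Proposition 3.3(2b)] and, for $w=2$, the triangular shape of [G, Proposition 4.1]. It also shows that the recursion (3) ends after at most $(1+\max\mu_j-\min\mu_j)/w$ steps.

**Example.** Let $p=hq\,d/dq$. The quantum differential operator of the cubic threefold is $p^4-3q(3p+h)(3p+2h)$, with $q$ of weight $2$. In the basis $1,p,p^2,p^3$, with matrix units $E_{jl}$,
$$N=E_{10}+E_{21}+E_{32},\qquad A=N+q(6h^2E_{03}+27hE_{13}+27E_{23}).$$
The first division gives
$$P^{(1)}=-q(6hE_{03}+6E_{02}+21E_{13}),\qquad B^{(1)}=q(6E_{01}+15E_{12}+6E_{23}).$$
For $n=2$ the right side of (3) is $-36q^2E_{03}$. So $P^{(2)}=0$ and $B^{(2)}=36q^2E_{03}$, and the recursion ends. We recover the familiar structure constants $6,15,6,36$.

## 4. The quantum product and the mirror transformation

### Guest's setting

Let $q_i=e^{t_i}$, $\partial_i=\partial/\partial t_i$ and $p_i=h\partial_i$. Let $K$ be an algebra of functions of $q$ (polynomial, rational or holomorphic), and let $\mathcal D$ be the algebra generated by the $p_i$ over $K[h]$.

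A *quantization* is a module $M=\mathcal D/\sum_k\mathcal DD_k$ that is free of finite rank over $K[h]$. It quantizes the commutative algebra $\mathcal A=M/hM$, in which $p_i$ becomes $b_i$. This algebra is a deformation, with parameters $q$, of a graded algebra $H=\mathbb C[b]/(R_k)$. In applications $H$ is a cohomology ring.

As in [G], we use monomials
$$c_0=1,\quad c_1=b_1,\ \dots,\ c_r=b_r,\quad c_{r+1},\dots,c_s$$
that form a basis of $H$, such that the classes $e_j=[c_j(p)]$ form a basis of $M$. We identify column vectors with elements of $H$, and write $H^2$ for the span of $e_1,\dots,e_r$.

In this basis $p_i$ acts as $h\partial_i+h\Omega_i$, where $h\Omega_i$ is polynomial in $h$. Since the $p_i$ commute, $\Omega=\sum\Omega_i\,dt_i$ is flat. We have $h\Omega_ie_0=e_i$, and $\omega_i=(h\Omega_i)|_{h=0}$ is multiplication by $b_i$ on $\mathcal A$.

Give $p_i$ weight $1$ and $q_i$ weight $w_i$, and put $\mu_j=\deg c_j$. If the $D_k$ are homogeneous, rescaling the variables by their weights preserves the left ideal. So each $h\Omega_i$ then has weight $1$.

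We normalize at one of two kinds of base point.

* At a point $t^0$ where $\Omega$ is holomorphic, we use the construction of Theorem 1 with $x=t-t^0$. Then $\hat\omega=d\Phi$.
* At $q=0$, we use Theorem 2 with $x=q$ and $A_i=h\Omega_i$. Then $\hat\omega=\sum N_i\,dt_i+d\Phi$. This requires $h\Omega_i$ to be holomorphic at $q=0$ with value independent of $h$. Guest's normalization $L_+|_{q=0}=I$ forces the same independence of $h$.

### The product

Guest's product on $H$ is the product of $\mathcal A$ transported by $Q=P^{-1}|_{h=0}$:
$$u\circ v=Q(Q^{-1}u\cdot Q^{-1}v).$$
It is commutative and associative, with unit $Qe_0$. The matrix $\hat\omega_i=Q\omega_iQ^{-1}$ is multiplication by $Qe_i$. If the base point is $q=0$, then $Q(0)=I$, so $\circ$ is a deformation of the product of $H$.

Put $\tau=\Phi e_0$ at the first kind of base point, and $\tau=\sum t_ie_i+\Phi e_0$ at the second. In both cases $d\tau=\hat\omega e_0$. Consequently,
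$$Qe_0=e_0\quad\Longrightarrow\quad \partial_i\tau=Qe_i\ \text{ and }\ \hat\omega=(d\tau)\circ.\tag{5}$$

**Corollary 4** (the Fano case). *Let $K=\mathbb C[q]$ with all $w_i>0$. Suppose that the $D_k$ are homogeneous and that $h\Omega_i|_{q=0}$ is independent of $h$. Then $\circ$ is a graded polynomial deformation of the product of $H$, with unit $1$, and is computed by finitely many divisions. Moreover*
$$\hat\omega=\sum_i(b_i\circ)\,dt_i+I\,dg$$
*for a polynomial $g(q)$ of weight $1$. In particular $g=0$ if all $w_i\ge2$.*

*Proof.* Corollary 3 gives polynomiality, homogeneity and $Qe_0=e_0$. The $j$-th entry of $\Phi e_0$ has weight $1-\mu_j$ and vanishes at $q=0$. So $\Phi e_0=ge_0$ with $g$ of weight $1$. Now apply (5). ∎

**Theorem 5** ([G, Theorem 5.3]). *Suppose that all $w_i\ge0$, that the $D_k$ are homogeneous, and that:*

1. *$\Omega_i=h^{-1}\omega_i+\theta_i$, where $\omega_i(q)$ and $\theta_i(q)$ are holomorphic on a connected open set $V$ containing $q=0$;*
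2. *the coefficient of $e_0$ in $[p_ip_j]$ is independent of $h$, for all $i,j$.*

*Then near any point of $V\cap(\mathbb C^*)^r$ there are coordinates $\hat t$, a gauge transformation, and a commutative associative product $\circ$ on $H$ with unit $1$, for which the connection becomes*
$$d+h^{-1}\hat\omega,\qquad\hat\omega=\sum_i(b_i\circ)\,d\hat t_i,\qquad d\hat\omega=\hat\omega\wedge\hat\omega=0.$$
*If all $\theta_i(0)=0$, the same holds near $q=0$. There $\hat t_i-t_i$ is holomorphic in $q$ and vanishes at $0$, and $\circ$ deforms the product of $H$.*

These are Guest's hypotheses in the form used in his proof of [G, Proposition 5.1]. He obtains condition 2 by assuming that the zeroth-order terms of the second-order elements of a Gröbner basis are independent of $h$.

*Proof.* Let $S$ be the space of matrices that kill $e_0$ and preserve $H^2$. It is closed under multiplication.

We first check that $\theta_i$ takes values in $S$. Since $h\Omega_ie_0=e_i$, we have $\theta_ie_0=0$. For $1\le j\le r$, the $(k,j)$ entry of $\theta_i$ is a power series in $q$ of weight $1-\mu_k$. It vanishes when $\mu_k\ge2$, because all $w_i\ge0$. It vanishes when $k=0$ by condition 2.

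At either kind of base point, the matrix $A$ in (2) has degree at most one in $h$. Its coefficient $\Theta$ of $h$ takes values in $S$ and vanishes at $x=0$. By induction, the right side of (3) has degree at most one in $h$, and so $P^{(n)}$ is independent of $h$. The coefficient of $h$ in (3) is then
$$nP^{(n)}=-\Theta^{(n)}-\sum_{k=1}^{n-1}\Theta^{(n-k)}P^{(k)}.$$
Hence $P-I$ takes values in $S$.

It follows that $Qe_0=e_0$ and that $Qe_1,\dots,Qe_r$ is a basis of $H^2$. By (5), $\tau$ takes values in $H^2$ and has invertible differential. Define the coordinates by $\tau=\sum\hat t_ie_i$. Then (5) is the required formula for $\hat\omega$. This form is closed, and $\hat\omega\wedge\hat\omega=0$ because the $\hat\omega_i$ commute. The claims at $q=0$ follow from $\Phi(0)=0$ and $Q(0)=I$. ∎

Thus the mirror transformation is read off from the first column of $\Phi=\sum B^{(n)}/n$.

## 5. Flag manifolds and Fano toric manifolds

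**Theorem 6** ([G, Theorems 4.3, 4.4]). *The quantum Toda module is a quantization of the Toda algebra of $G/B$. The GKZ module of a Fano toric manifold is a quantization of Batyrev's algebra. Corollary 4 applies to both, and gives an explicitly computable quantum product on their cohomology.*

It remains to check freeness and the condition at $q=0$. The arguments are of a standard kind (compare [I4, Proposition 4.4] in the toric case), and I claim no novelty for them. They are included so that no rank theorem is assumed.

Take $K=\mathbb C[q]$. As recalled below, both families have positive weights $w_i$ and homogeneous operators $D_k$ with $D_k|_{q=0}=R_k(p)$. The $R_k$ have degree at least two and define the cohomology ring $H$. Let $(c_j)$ be a monomial basis of $H$.

### Spanning, and the value at $q=0$

Put $\mathfrak m=(q_1,\dots,q_r)$. Then $\mathfrak m\mathcal D$ is a two-sided ideal. For homogeneous $f\in\mathbb C[b]$, write $f=\sum\lambda_jc_j+\sum g_kR_k$, with $\lambda_j\in\mathbb C$ and all terms of the same degree. The operator
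$$f(p)-\sum\lambda_jc_j(p)-\sum g_k(p)D_k$$
lies in $\mathfrak m\mathcal D$ and has weight $\deg f$. Its order in $p$ is therefore less than $\deg f$. By induction on order, the $e_j$ span $M$ over $\mathbb C[q,h]$.

Suppose the $e_j$ are also independent. Taking $f=b_ic_j$ then shows that $h\Omega_i|_{q=0}$ is multiplication by $b_i$ on $H$, which is independent of $h$. So only independence remains to be proved.

### Flag manifolds

The quantum Toda module is defined by the conserved quantities $D_1,\dots,D_r$ of the quantum Toda lattice. They commute, are homogeneous for $w_i=2$, and restrict at $q=0$ to the basic Weyl group invariants $R_k(p)$; see [GW] or [M, §§2–3]. By Borel's presentation, $H=H^*(G/B)$. By Chevalley's theorem, the products $c_jR^\alpha$, with $\alpha\in\mathbb N^r$, form a basis of $\mathbb C[b]$.

The top-order part of $c_j(p)D^\alpha$ is $(c_jR^\alpha)(p)$. These operators therefore form a $\mathbb C[q,h]$-basis of $\mathcal D$. Since the $D_k$ commute, their left ideal is spanned by the basis elements with $\alpha\ne0$. Hence the $e_j$ are independent.

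### Fano toric manifolds

Let $u_1,\dots,u_m$ be the classes of the invariant divisors of a Fano toric manifold $X$. Choose nef integral classes $b_i$ forming a basis of $H^2(X;\mathbb Q)$, with $c_1(X)=\sum w_ib_i$ and all $w_i>0$. Such classes exist because $c_1(X)$ is ample. Any such choice is allowed, including the one in [G].

For $d\in H_2(X;\mathbb Z)$ put $d_j=u_j\cdot d$, $d_j^\pm=\max(\pm d_j,0)$ and $q^d=\prod q_i^{b_i\cdot d}$. We use three classical facts [B], [CLS, Chapters 6, 12].

* The ring $H=H^*(X)$ is defined by the relations $\prod_{j\in J}u_j=0$. Here $J$ runs over the primitive collections, that is, the minimal sets of rays that do not span a cone.
* Each primitive collection $J$ has an associated effective class $d$, with $d_j=1$ on $J$ and $d_j\le0$ elsewhere.
* Given a cone of the fan, every nef class is a nonnegative combination of the $u_j$ whose rays lie outside that cone.

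Write $[y]_k=\prod_{a=0}^{k-1}(y-ah)$, and regard $u_j$ as a linear form in $b$. The GKZ module is defined by the operators
$$D_d=\prod_j[u_j(p)]_{d_j^+}-q^d\prod_j[u_j(p)]_{d_j^-},$$
where $d$ runs over the classes of primitive collections. They are homogeneous because $c_1(X)=\sum u_j$. At $q=0$ they give the relations of $H$, and at $h=0$ they give Batyrev's relations.

For independence we use Givental's series [Gi]. Since $u_j$ is nilpotent, the rules
$$\gamma_j(0)=1,\qquad\gamma_j(l-1)=(u_j+lh)\gamma_j(l)$$
define elements $\gamma_j(l)\in H[h^{\pm1}]$ for all $l\in\mathbb Z$. Put
$$\mathcal I=\sum_{\beta\in H_2(X;\mathbb Z)}q^\beta\prod_j\gamma_j(\beta_j).$$
For $l<0$, the element $\gamma_j(l)$ is divisible by $u_j$. So in a nonzero term the rays with $\beta_j<0$ span a cone, and the third fact gives $b_i\cdot\beta\ge0$. Thus $\mathcal I$ is a power series in $q$ with constant term $1$.

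Let $p_i$ act on such series as $h\partial_i+b_i$. We have $[u_j+lh]_k\,\gamma_j(l)=\gamma_j(l-k)$. Hence each of the two terms of $D_d$, applied to $\mathcal I$, has $q^\beta$-coefficient $\prod_j\gamma_j(\beta_j-d_j^+)$. So $D_d\mathcal I=0$.

A relation $\sum f_je_j=0$ in $M$ therefore gives $\sum f_j\,c_j(p)\mathcal I=0$. But $c_j(p)\mathcal I=c_j+O(q)$, so the terms of lowest degree in $q$ force all $f_j=0$. This completes the proof of Theorem 6. ∎

The identity $D_d\mathcal I=0$ holds for every effective $d$. Imposing all these operators therefore gives the same module.

### Agreement with Gromov–Witten theory

Let $\star$ be the usual small quantum product. Suppose that the $D_k$ annihilate $1$ when $p_i$ acts as $h\partial_i+b_i\star$. This is the input from Kim [K] and Givental [Gi] that Guest also uses for this comparison.

Let $W$ be the matrix with columns $c_j(h\partial+b\star)1$. Then $W|_{q=0}=I$ and
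$$W(h\partial_i+h\Omega_i)W^{-1}=h\partial_i+b_i\star.$$
Uniqueness in Theorem 2 gives $W=P^{-1}$. So $Q=W|_{h=0}$ is the algebra map that evaluates polynomials using $\star$. Hence $\circ=\star$, and $d+h^{-1}\hat\omega$ is the Dubrovin connection.
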